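\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Cassels--Schinzel surfaces]{Rank one fibres and the Hilbert property\\ for Cassels--Schinzel surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider the K3 surfaces
$$d(1+T^4)Y^2=X^3-X,$$
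where $d\equiv5,6,7\bmod 8$ is positive and square-free. We prove that, apart from finitely many $d$, they have the Hilbert property over $\BQ$, and their fibres of Mordell--Weil rank one have positive upper density. The main step is to control $2$-Selmer groups and Cassels--Tate pairings along the values of $u^4+v^4$, without any hypothesis on prime values of this form. We use a counting theorem of Leung and Pandey and the recent $2$-converse theorem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Root numbers and thin sets -- an overview}
For a square-free integer $d>0$, let $\fS^d$ be the K3 surface with affine model
$$\fS^d:\ d(1+T^4)Y^2=X^3-X.$$
Write $E^N$ for the curve $y^2=x^3-N^2x$. The fibre of $\fS^d$ over $t=u/v$ is $E^{d(u^4+v^4)}$. Cassels and Schinzel \cite{CS} showed that $\fS^7$ has only torsion sections over $\BQ$, although each rational fibre has root number $-1$. The parity conjecture thus predicts a point of infinite order on every fibre. For any $d\equiv5,6,7\bmod8$, it makes the same prediction when $u+v$ is odd. Two questions arise.

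The first is how many fibres can be shown to have positive rank. Rohrlich \cite{Roh} and Kuwata--Wang \cite{KW} found infinitely many for twists by quadratic and cubic polynomials. Huang \cite{Hua} did so for $\fS^d$ when $d=1,7,41$ or $d=17p$ with $p\equiv5,7\bmod8$ prime. These constructions give thin sets of parameters, which have density zero. Selmer groups are well understood in the family of all twists $E^N$ \cite{HB,Smi}. Along polynomial values there are upper bounds on average \cite{KPS}, and results obtained by averaging over the polynomial \cite{Bor}. Neither kind of result produces points on $\fS^d$.

The second question is whether $\fS^d$ has the \emph{Hilbert property} (HP). This means that $\fS^d(\BQ)$ is not \emph{thin}: it is not covered by a proper closed subset together with the images of the rational points of finitely many integral covers of degree at least two \cite[\S3.1]{Ser}. Corvaja and Zannier \cite{CZ} conjecture (HP) for smooth simply connected varieties with dense rational points. The known cases among K3 surfaces \cite{CZ,Dem,GH,GMe} come from suitable elliptic fibrations or rational curves. Huang \cite[\S5]{Hua} points out that the fibration needed for Demeio's argument is missing on $\fS^d$. He asks whether (HP) holds as soon as the curves $E^{dC}$ and $Cs^2=1+t^4$ both have infinitely many rational points for infinitely many square-free $C$.

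Colliot-Th\'el\`ene and Skorobogatov \cite{CTS} have recently proved Zariski density on many Kummer surfaces, by combining the $2$-converse theorem with Swinnerton-Dyer's method in the form of \cite{HS,Har}. That method looks for a twist in which both factors have rank one. It cannot apply to $\fS^d$: whenever $Cs^2=1+t^4$ is everywhere locally soluble, its Jacobian has root number $+1$.

\subsection{Summary of results and layout of the paper}
\begin{theorem}\label{thm:HP}
For all but finitely many square-free positive integers $d\equiv5,6,7\bmod8$, the surface $\fS^d$ has the Hilbert property over $\BQ$.
\end{theorem}

For these $d$, Huang's question therefore has a positive answer. Its hypothesis holds too, since he shows that it follows from (HP).

For the second result, suppose that the odd part of $d$ is not $1$ modulo $8$. Put $s_d=1$ if $d\equiv5,6,7\bmod8$, and $s_d=0$ otherwise. Let $\mathcal T_d$ be the set of $t\in\BQ$ whose fibre has Mordell--Weil rank $s_d$ and $2$-Selmer group of dimension $s_d+2$. We order rational numbers by height.

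\begin{theorem}\label{thm:rank}
There is an absolute constant $k$ such that, for any $k$ distinct integers $d$ as above, the union of the sets $\mathcal T_d$ has positive lower density. In particular, $\mathcal T_d$ has positive upper density for all but at most $k-1$ of these integers.
\end{theorem}

We do not know which $d$, if any, are exceptional, so the case $d=7$ is not settled. In this respect the statements resemble those of Gupta--Murty \cite{GM} and Heath-Brown \cite{HBA} on primitive roots.

We rely on two results from recent preprints. One is the counting theorem of Leung and Pandey, stated as Theorem \ref{thm:LP}. The other is the $2$-converse theorem, in the following form. It is not used in the case $s_d=0$, or in any statement about Selmer groups.

\begin{theorem}[{\cite{OA}; see \cite[Corollary 1.3]{CTS}}]\label{thm:conv}
Let $E/\BQ$ be an elliptic curve, and let $\Sel^\circ$ be the radical of the Cassels--Tate pairing on its $2$-Selmer group. If $\dim\Sel^\circ-\dim E(\BQ)[2]\leqslant1$, then this difference is the rank of $E(\BQ)$, and so $\Sel^\circ=E(\BQ)/2E(\BQ)$.
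\end{theorem}

Here is the idea. A sieve gives many values $u^4+v^4=mR$ in which $m$ is under our control and $R$ has a bounded number of prime factors. We control neither that number nor the Legendre symbols between these factors. However, the symbols have no effect on the Selmer group if a certain space of divisors of $m$ pairs perfectly with the factors of $dR$. The dimension of this space must match the unknown number of factors. We therefore choose one $m$ that gives different spaces for several values of $d$, and select $d$ after $R$ is known.

Section \ref{se:descent} contains the descent and Section \ref{se:sieve} the sieve. We prove Theorem \ref{thm:rank} in Section \ref{se:rank} and Theorem \ref{thm:HP} in Section \ref{se:HP}.

\section{Descent on the fibres}\label{se:descent}
We compute the Selmer group in \S\ref{se:selmer} and part of the Cassels--Tate pairing in \S\ref{se:pairing}.

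We write $[a,b]\in\BF_2$ for the Jacobi symbol in additive notation. The positive divisors of a square-free integer are viewed as a subgroup of $\BQ^*/\BQ^{*2}$. For a finite set $\CQ$, let $H(\CQ)\subset\BF_2^{\CQ}$ consist of the vectors with sum zero.

\subsection{The Selmer group}\label{se:selmer}
Let $d>0$ be square-free with odd part $d'\not\equiv1\bmod8$. Let $n=mR$ be square-free and prime to $d$, with all its prime factors $\equiv1\bmod8$. Put $N=dn$, and let $\CQ$ be the set of primes dividing $d'R$. Define
$$K=\{b\mid m:\ (b,N)_p=1\text{ for all }p\mid m\},\qquad \lambda(b)=([b,q])_{q\in\CQ}.$$
Then $K$ is the kernel of the symmetric R\'edei matrix $M$, indexed by the primes dividing $m$, with entries
\begin{equation}\label{eq:M}
M_{pp'}=[p,p']\quad(p\neq p'),\qquad M_{pp}=[d,p]+[n/p,p].
\end{equation}
Hilbert reciprocity gives
\begin{equation}\label{eq:rec}
[b,d']=[b,R]\qquad(b\in K),
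\end{equation}
so $\lambda(K)\subset H(\CQ)$. The identity \eqref{eq:rec} does not require $R$ to be square-free.

Put $(e_1,e_2,e_3)=(-N,0,N)$. The Kummer map $\partial(x,y)=(x-e_1,x-e_2,x-e_3)$ identifies $H^1(\BQ,E^N[2])$ with the triples of square classes of product one. Let $\Lambda_h(b)$ be the triple with $1$ in position $h$ and $b$ elsewhere. The points of order two have classes
\begin{equation}\label{eq:tors}
(N,-1,-N),\qquad(2N,N,2),\qquad(2,-N,-2N).
\end{equation}
Let $d_0\in\{3,5,6,7,10,14\}$ represent $d$ in $\BQ_2^*/\BQ_2^{*2}$. When $s_d=1$, set
$$(c,h)=(-1,1),\ (-2,1),\ (2,2),\ (2,3)\quad\text{for}\quad d_0=5,\ 6,\ 7,\ 14\text{ respectively.}$$

\begin{lemma}\label{le:selmer}
Suppose that $\lambda(K)=H(\CQ)$. Then the $2$-Selmer group of $E^N$ is the direct sum of $\partial E^N[2]$ and a group $\Sel'$ of dimension $s_d+2\dim\ker\lambda$. The group $\Sel'$ is generated by the classes $\Lambda_i(\beta)$ with $\beta\in\ker\lambda$ and $1\leqslant i\leqslant 3$, together with $\Lambda_h(c\beta_0)$ if $s_d=1$. Here $\beta_0$ is any element of $K$ with $\lambda(\beta_0)=([c,q])_{q\in\CQ}$.
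\end{lemma}
\begin{proof}
At an odd prime dividing $N$, the local Kummer image consists of the trivial class and the classes \eqref{eq:tors}. At $p\mid m$, this says that each coordinate $b$ lies in $\langle N\rangle\subset\BQ_p^*/\BQ_p^{*2}$, or equivalently that $(b,N)_p=1$.

Let $b$ be a coordinate of a Selmer class, and let $\beta\in K$. The symbol $(b,\beta)$ is trivial at $2$ and $\infty$, where $\beta$ is a square. It is trivial at $p\mid m$, since $(N,N)_p=1$. Reciprocity gives $\sum_{q\in\CQ}v_q(b)[\beta,q]=0$. By hypothesis, the parity of $v_q(b)$ is therefore independent of $q\in\CQ$. So each Selmer class has a unique translate by $\partial E^N[2]$ that is unramified on $\CQ$. Let $\Sel'$ be the group of these translates.

Consider a triple $(c_i\beta_i)_i$ of product one, with $c_i\in\langle-1,2\rangle$ and $\beta_i\mid m$. It lies in $\Sel'$ exactly when
\begin{itemize}
\item $\beta_i\in K$ and $\lambda(\beta_i)=([c_i,q])_{q\in\CQ}$ for each $i$;
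\item $(c_i)_i$ satisfies the local conditions at $2$ and $\infty$.
\end{itemize}
Given $(c_i)_i$, the first condition is soluble if and only if $[c_i,d']=0$ for all $i$, and it then has $(\#\ker\lambda)^2$ solutions. So the group of admissible triples $(c_i)_i$ depends only on $d_0$, and it equals $\Sel'$ when $N=d_0$. In that case it has order $2^{s_d}$, by the classical descent (see Monsky's appendix to \cite{HB}). For $d_0=5,6,7,14$, the points with $x=-4,-2,25,18$ respectively have class $\Lambda_h(c)$.
\end{proof}

\subsection{The Cassels--Tate pairing}\label{se:pairing}
This subsection is needed only for Theorem \ref{thm:HP}. Let $\zeta$ be a primitive eighth root of unity, $F=\BQ(\zeta)$ and $\CO=\BZ[\zeta]$. The ring $\CO$ is a principal ideal domain. A \emph{$2$-unit} is a unit of $\CO[1/2]$.

Assume that $s_d=1$ and that $n=u^4+v^4$. For $p\mid m$, let $\fp$ denote the prime above $p$ that divides $u+v\zeta$. We use it to embed $F$ in $\BQ_p$. Assume also that
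\begin{equation}\label{eq:units}
\text{every $2$-unit is a square modulo $\fp$, for every $p\mid m$.}
\end{equation}
Order the indices $i,j\neq h$ so that $\tau=(e_j-e_h)/(e_i-e_h)$ is $-1$ or $2$, taking $i=3$ when $h=2$. For $p\mid m$, choose $\pi_p\in\BZ[\sqrt\tau]$ of norm $p$ with $\pi_p\notin\fp$. For divisors $x,y$ of $m$, define the bimultiplicative symbol
$$T(x,y)=\prod_{p'\mid x}\prod_{p\mid y}\leg{\pi_{p'}}{\fp}.$$
It satisfies
\begin{equation}\label{eq:Txx}
T(x,x)=1.
\end{equation}
Indeed, let $x>1$ and write $\prod_{p\mid x}\pi_p=a+a'\sqrt\tau$. This number is congruent to $2a'\sqrt\tau$ modulo $\fp$ for each $p\mid x$. Hence $T(x,x)=\leg{a'}x$. This equals $1$ by quadratic reciprocity, because $x\equiv1\bmod 8$ and $x\equiv a^2\bmod a'$.

Call $d$ \emph{special} if $[c,q]=0$ for every prime $q\mid d'$. In that case fix $\theta\in\BZ[\sqrt c]$ of norm $d'$, and put $\Theta(y)=\prod_{p\mid y}\leg\theta\fp$.

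\begin{lemma}\label{le:CT}
Let $\beta\in\ker\lambda$, $\beta\neq1$. The Cassels--Tate pairing, with values in $\{\pm1\}$, satisfies the following.
\begin{enumerate}[label=(\roman*)]
\item If $x\mid m$, $b\in\{x,cx\}$ and $\Lambda_h(b)$ is a Selmer class, then $\langle\Lambda_h(b),\Lambda_h(\beta)\rangle=T(x,\beta)$.
\item $\langle\Lambda_h(\beta),\Lambda_i(\beta)\rangle=\prod_{p\mid\beta}\leg{N/\beta}{\fp}_4$.
\item If $d$ is special, then $\langle\Lambda_h(c),\Lambda_i(\beta)\rangle=\Theta(\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The covering $D\subset\mathbf P^3$ with class $\Lambda_h(b)$ lies on four cones:
\begin{align*}
C_j&:\ z_h^2-bz_i^2=(e_i-e_h)z_0^2,& C_h&:\ b(z_i^2-z_j^2)=(e_j-e_i)z_0^2,\\
C_i&:\ z_h^2-bz_j^2=(e_j-e_h)z_0^2,& C_0&:\ (1-\tau)z_h^2=b(z_j^2-\tau z_i^2).
\end{align*}
Each underlying conic has a rational point. Let $L_0,L_h,L_i,L_j$ be tangent forms at such points, primitive over $\BZ[1/2N]$. We take $L_h=z_i-z_j$. Cassels' formula \cite{Cas,FSS} reads
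$$\langle\Lambda_h(b),\Lambda_i(\beta)\rangle=\prod_w(L_hL_j,\beta)_w,\qquad
\langle\Lambda_h(b),\Lambda_h(\beta)\rangle=\prod_w(L_iL_j,\beta)_w.$$
Here $w$ runs over all places, and the forms are evaluated at any point of $D(\BQ_w)$ where they do not vanish. Each of the four forms cuts out twice a divisor of degree two, and these divisors represent the four halves of the hyperplane class. So $L_0L_h/L_iL_j$ is a constant times a square in $\BQ(D)$, and we may replace $L_iL_j$ by $L_0L_h$.

Only the primes $p\mid\beta$ contribute. At $\infty$ and at the primes dividing $2N/\beta$, the number $\beta$ is a square. At a prime not dividing $2N$, the conics have smooth reduction, and a primitive point of $D$ projects to a primitive point of each. A primitive tangent form has even valuation there, as one sees by parametrizing the conic.

For $p\mid\beta$ we use the local points
$$(z_0,z_h,z_i,z_j)=\begin{cases}(0,\pm\sqrt b,1,-1)&\text{if }p\nmid b,\\
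(1,0,\sigma,\sigma\sqrt\tau),\quad \sigma^2=(e_h-e_i)/b,&\text{if }p\mid b.\end{cases}$$
They are defined over $\BQ_p$ because $b\in\langle N\rangle$ locally.

(i) There is a $2$-unit $\mu_0\in\BZ[\sqrt\tau]$ of norm $b/x$. Put $\mu=\mu_0\prod_{p'\mid x}\pi_{p'}$ and $\omega=(z_j+z_i\sqrt\tau)/(1+\sqrt\tau)$. Let a bar change the sign of $\sqrt\tau$. Then $C_0$ has equation $z_h^2=\mu\bar\mu\,\omega\bar\omega$, and we may take $L_0=\mu\omega+\bar\mu\bar\omega-2z_h$. On $C_0$ we have
$$\mu\omega L_0=(\mu\omega-z_h)^2.$$
At the second point above $L_0\neq0$, and at the first we choose the sign to ensure this. At both, $\omega L_h$ is a $2$-unit times a square. By \eqref{eq:units}, the factor at $p$ is $\leg\mu\fp$.

(ii) Put $N'=(e_i-e_h)/\beta=\pm N/\beta$. Take coprime integers with $a^2-\beta a'^2=\beta N's^2$, and let $L_j=az_h-\beta a'z_i-\beta N'sz_0$. For $p\mid\beta$ we have $p\nmid a's$ and $a'^2\equiv-N's^2\bmod p$. Choose $\sigma\equiv-a'/s\bmod p$. Then $L_j$ is $-\beta$ times a unit congruent to $2N's$, while $L_h=(1-\sqrt\tau)\sigma$. The factor at $p$ is therefore
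$$\leg{\sigma s}p=\leg{N/\beta}{\fp}_4\leg sp.$$
Finally $\leg s\beta=1$, since $\beta$ is a square modulo each odd prime dividing $s$.

(iii) Let $\gamma_0$ be the conjugate of $\operatorname{Norm}_{F/\BQ(\sqrt c)}(u+v\zeta)$. Multiplying $\theta\gamma_0$ by a suitable $2$-unit of $\BZ[\sqrt c]$ gives an element $\gamma=a-a'\sqrt c$ of norm $e_i-e_h$. Take $L_j=az_h-ca'z_i-(e_i-e_h)z_0$. At $(0,\sqrt c,1,-1)$ we get $L_hL_j=2\sqrt c\,\gamma$. Modulo $\fp$ we have $\gamma_0\equiv v^2(\zeta'-\zeta)(\zeta''-\zeta)$ for two conjugates $\zeta',\zeta''\neq\zeta$. This is a square by \eqref{eq:units}, so the factor at $p$ is $\leg\theta\fp$.
\end{proof}

\section{Divisors of sums of two fourth powers}\label{se:sieve}
To apply Lemma \ref{le:selmer}, we need the divisors of $R$ to avoid a small set of residue classes. Divisors well below $\sqrt R$ are handled by counting lattice points, as in Daniel's work \cite{Dan}. For those near $\sqrt R$ we use the theorem behind Leung and Pandey's asymptotic formula for the divisor function along $u^4+v^4$.

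\subsection{The theorem of Leung and Pandey}
Put $\operatorname{pr}(a_0+a_1\zeta+a_2\zeta^2+a_3\zeta^3)=(a_2,a_3)$ and $\CO_p=\CO\otimes\BZ_p$. For a compact open set $U\subset\CO_p^2$, let
$$\sigma_p(U)=\lim_{r\to\infty}p^{2r}\vol\{(\beta_1,\beta_2)\in U:\ \operatorname{pr}(\beta_1\beta_2)\equiv0\bmod p^r\}.$$
We need their result only for a fixed weight.

\begin{theorem}[{\cite[\S1]{LP}}]\label{thm:LP}
There are absolute constants $A,\eta_0>0$ with the following property. Let $\Phi$ be smooth and compactly supported on $((F\otimes\mathbf R)^*)^2$. For any integer $D\geqslant1$, any $\beta_1,\beta_2\in\CO$ and any $X_1,X_2\geqslant1$,
\begin{multline*}
\frac1{X_1^2X_2^2}\sum_{\substack{\alpha_1\equiv\beta_1,\ \alpha_2\equiv\beta_2\bmod D\\ \operatorname{pr}(\alpha_1\alpha_2)=0}}\Phi\Big(\frac{\alpha_1}{X_1},\frac{\alpha_2}{X_2}\Big)
=\sigma_\infty(\Phi)\prod_p\sigma_p\big((\beta_1,\beta_2)+D\CO_p^2\big)\\
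+O_\Phi\Big(D^A\Big(\frac{X_1}{X_2}+\frac{X_2}{X_1}\Big)^A(X_1X_2)^{-\eta_0}\Big).
\end{multline*}
The sum is over $\alpha_1,\alpha_2\in\CO$, and the real density $\sigma_\infty(\Phi)$ depends only on $\Phi$.
\end{theorem}

Two facts about the local densities will be used. First, the coefficient of $\zeta^3$ in a product defines a perfect pairing on $\CO$. Orthogonality of characters then gives
\begin{equation}\label{eq:sigma}
\sigma_p(\CO_p^2)=1+\sum_{r\geqslant1}p^{-4r}\sum_{\substack{a,b\bmod p^r\\ p\nmid\gcd(a,b)}}\gcd(a^4+b^4,p^r)=1+O(p^{-2}),
\end{equation}
since the inner sum is at most $(4r+1)p^{2r}$. Second, where $\beta_1$ is a unit we can substitute $\beta_1\beta_2=u+v\zeta$. There $\sigma_p$ becomes the Haar measure $d\beta_1\,du\,dv$.

\subsection{Avoiding residue classes}
Let $W$ be a multiple of $8$. Call a class $(u_0,v_0)$ modulo $W$ \emph{admissible} if $m=\gcd(u_0^4+v_0^4,W)$ is odd and square-free and $m^2\mid W$. For a pair in this class, write $n=u^4+v^4=mR$.

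Let $g(p)$ be the proportion of pairs modulo $p$ with $p\mid n$. It is $(4p-3)/p^2$ for $p\equiv1\bmod8$, and $1/p^2$ for the other odd primes.

\begin{proposition}\label{prop:sieve}
There are absolute constants $\eta,\delta_0>0$ such that the following holds for all large $B$. Put $z=B^\eta$. Take an admissible class modulo $W\leqslant z^{1/2}$, and a subset $\CB$ of $(\BZ/m)^*$ of density $\delta\leqslant\delta_0$. Put
$$\CX=\frac{B^2}{W^2}\prod_{p\leqslant z,\ p\nmid W}(1-g(p)).$$
Then the class contains $\gg\CX$ coprime pairs $(u,v)\in(B,2B]^2$ for which $R$ has no prime factor $\leqslant z$, and no divisor $e$ with $1<e\leqslant\sqrt R$ and $e\bmod m\in\CB$. The implied constant is absolute.
\end{proposition}
\begin{proof}
Put $\kappa=\min(1,\eta_0/A)$, and fix $\eta$ sufficiently small in terms of $A$ and $\eta_0$. Implied constants may depend on $\eta$. Call an integer \emph{rough} if it has no prime factor $\leqslant z$. Note that $\CX\gg B^2/(z\log z)$. We use the fundamental lemma and Selberg's upper bound sieve \cite[Chapters 6, 7]{FI}.

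\emph{Step 1: rough values.} For square-free $f\leqslant B$ prime to $W$, the class contains $g(f)B^2/W^2+O(f^2B)$ pairs of the box with $f\mid n$. The fundamental lemma with level $B^{1/10}$ gives $\gg\CX$ pairs with $R$ rough. Among them, at most
$$\sum_{z<p\leqslant2B}\Big(\frac B{pW}+1\Big)^2=o(\CX)$$
are not coprime. It now suffices to show that $O(\delta\CX)+o(\CX)$ of the others have a forbidden divisor $e$.

\emph{Step 2: $e\leqslant Y=B^{2-\kappa}$.} The pair lies in a lattice $u\equiv\varrho v\bmod e$, where $\varrho^4\equiv-1\bmod e$. As $e$ is rough, there are $O(1)$ choices of $\varrho$. Let $\mathbf x$ be a shortest non-zero vector of this lattice. A class modulo $Wf$, with $f$ prime to $e$, contains
$$\frac{B^2}{eW^2f^2}+O\Big(\frac B{|\mathbf x|}+1\Big)$$
lattice points of the box. We have $|\mathbf x|\leqslant2\sqrt e$ and $e\mid x_1^4+x_2^4$. By the divisor bound, the sum of $1/|\mathbf x|$ over all our lattices is $O(Y^{1/2+\epsilon})$. The upper bound sieve with level $z^2$ therefore bounds the number of pairs by
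$$\ll\CX\sum_{\substack{z<e\leqslant Y\text{ rough}\\ e\bmod m\in\CB}}\frac1e+z^7B^{2-\kappa/3}.$$
For $X\geqslant z$, a reduced class modulo $m$ contains $\ll X/(\varphi(m)\log z)$ rough integers up to $X$. So the sum over $e$ is $O(\delta)$, as required.

\emph{Step 3: $B^{2-\kappa}<e\leqslant6B^2$.} Since $\CO/(u+v\zeta)\simeq\BZ/n$, we can write $u+v\zeta=\alpha_1\alpha_2$ with $\alpha_1$ of norm $e$. Let $X_1$ be the power of $2$ with $X_1^4\leqslant e<16X_1^4$, and let $X_2=B/X_1$. All conjugates of $u+v\zeta$ have size $\asymp B$. After adjusting by a unit, $(\alpha_1/X_1,\alpha_2/X_2)$ therefore lies in a fixed compact subset of $((F\otimes\mathbf R)^*)^2$. Fix a weight $\Phi\geqslant0$ that is at least $1$ on this set. There are $O(\log B)$ values of $X_1$, and $X_1/X_2+X_2/X_1\ll B^{\kappa/2}$.

Fix $X_1$. Consider the pairs $(\alpha_1,\alpha_2)$, weighted by $\Phi$, with
$$\operatorname{pr}(\alpha_1\alpha_2)=0,\qquad \alpha_1\alpha_2\equiv u_0+v_0\zeta\bmod W,$$
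such that $\alpha_1$ is a unit modulo $W$ whose norm reduces into $\CB$. Put $\omega_p=\vol(\CO_p^*)$. The norm $(\CO/m)^*\to(\BZ/m)^*$ is surjective. So the local densities at the primes dividing $W$ contribute $\delta W^{-2}\prod_{p\mid W}\omega_p$ in total.

For each $p\leqslant z$ not dividing $W$, sift out the pairs for which $p$ divides the norm of $\alpha_1\alpha_2$. The local mass that remains is $\omega_p(1-g(p))$. By \eqref{eq:sigma}, this is a sieve of bounded dimension. Use level $z^2$, and apply Theorem \ref{thm:LP} to each of the at most $z^{24}$ classes modulo $Wf$, for $f\leqslant z^2$. The sifted count is
$$\ll\delta\CX\prod_{p\leqslant z}\omega_p+z^{3A+27}B^{2-\eta_0/2}.$$
Mertens' theorem for $F$ bounds the product by $O(1/\log z)$. Summing over $X_1$ gives $O(\delta\CX)+o(\CX)$.
\end{proof}

From now on put $J=\lceil5/\eta\rceil$. For large $B$, the numbers $R$ above have at most $J$ prime factors.

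\begin{remark}\label{rmk:sqfree}
Suppose that $\CB$ contains $1$ and is stable under multiplication by squares and by $R$. Then $e\in\CB$ if and only if $R/e\in\CB$, so no divisor with $1<e<R$ lies in $\CB$. If moreover $R$ is not a square, it follows that $R$ is square-free.
\end{remark}

\section{Fibres of minimal rank}\label{se:rank}
We first prescribe the space $K$ for several twists at once (\S\ref{se:blocks}). We then show that this can be done for a positive proportion of all $m$ (\S\ref{se:adapted}), and deduce Theorem \ref{thm:rank}.

Fix finitely many integers $d_\nu$ as in \S\ref{se:selmer}, whose odd parts are independent in $\BQ^*/\BQ^{*2}$. Let $S_\nu$ be the set of odd primes dividing $d_\nu$. Put $S=\bigcup S_\nu$ and $q_0=8\prod_{q\in S}q$. Implied constants may now depend on the $d_\nu$.

\subsection{Data and blocks}\label{se:blocks}
A \emph{datum} $(m,\varepsilon)$ consists of a square-free product $m$ of primes $p\equiv1\bmod8$ outside $S$, and an element $\varepsilon_p\in\BF_2$ for each $p\mid m$. Define $M_\nu$ by \eqref{eq:M}, with $d_\nu$ in place of $d$ and $\varepsilon_p$ in place of $[n/p,p]$. Put $K_\nu=\ker M_\nu$.

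A class $(u,v)$ modulo $W=q_0m^2$ \emph{belongs} to the datum if $(u,v)\equiv(1,0)\bmod q_0$ and
$$p\,\|\,n,\qquad[n/p,p]=\varepsilon_p\qquad\text{for all }p\mid m.$$
Such classes are admissible, and there are $\prod_{p\mid m}2p(p-1)^2$ of them. By Hensel's lemma, one may even prescribe the prime $\fp$ dividing $u+v\zeta$, and the residue of $n/p$ modulo $p$ within its square class.

A \emph{block} is a product $pp'$ of two primes of $m$ with $[p,p']=1$. Its \emph{vector} is $([pp',q])_{q\in S}$. It is \emph{active for $\nu$} if the diagonal entries of $M_\nu$ at $p$ and $p'$ are both $1$. Its $2\times2$ submatrix then has kernel $\langle pp'\rangle$. Otherwise that submatrix is invertible. Consequently, if $m$ is a product of blocks and all symbols between different blocks vanish, the blocks active for $\nu$ form a basis of $K_\nu$.

\begin{lemma}\label{le:block}
Let $\mathcal N$ be a non-empty set of indices and let $\mathbf a\in\BF_2^S$. Suppose that $\#\mathcal N=1$ or $\mathbf a=0$. Then the symbols $[q,p],[q,p']$ for $q\in S$, and the values $\varepsilon_p,\varepsilon_{p'}$, can be prescribed so that the block $pp'$ has vector $\mathbf a$ and is active exactly for $\nu\in\mathcal N$.
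\end{lemma}
\begin{proof}
By independence, we can prescribe the $[q,p]$ so that $[d_\nu,p]=1$ exactly for $\nu\in\mathcal N$. Put $\varepsilon_p=0$ and $[q,p']=[q,p]+a_q$. Then $[d_\nu,p']$ takes one value on $\mathcal N$, and we let $\varepsilon_{p'}$ be the other value.
\end{proof}

\subsection{Adapted data}\label{se:adapted}
Give the datum $(m,\varepsilon)$ the \emph{weight} $2^{\omega(m)}/m$, where $\omega(m)$ counts prime factors. The data with $m\leqslant y$ have total weight $\sum4^{\omega(m)}/m\asymp\log y$.

\begin{lemma}\label{le:moment}
For each $\nu$, the weighted sum of $\#K_\nu$ over the data with $m\leqslant y$ is $O(\log y)$.
\end{lemma}
\begin{proof}
Below, $b$ and $f$ are square-free products of primes $\equiv1\bmod8$. Let $m=bf$. Then $b\in K_\nu$ exactly when $[b,p]=0$ for all $p\mid f$ and each $\varepsilon_p$ with $p\mid b$ takes one particular value. Let $g_b$ be the multiplicative function on such $f$ with $g_b(p)=4$ if $\leg bp=1$ and $g_b(p)=0$ otherwise. We also put $g_b(p)=0$ for $p\not\equiv1\bmod8$. The sum is at most
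$$\sum_{b\leqslant y}\frac{2^{\omega(b)}}b\prod_{p\leqslant y}\Big(1+\frac{g_b(p)}p\Big).$$
The term $b=1$ is $O(\log y)$. Consider the range $X<b\leqslant2X$, with $2\leqslant X\leqslant y$.

A non-principal real character $\chi$ of modulus $O(X)$ satisfies the one-sided bound $\sum_{X<p\leqslant y}\chi(p)/p\leqslant O(1)$ \cite[Chapter 22]{Kou}. For $p\nmid2b$, the value $g_b(p)$ is half the sum of eight real characters modulo $8b$, of which one is principal. So the primes $p>X$ contribute a factor $\ll(\log y/\log X)^{1/2}$.

For the other primes we have
$$\prod_{p\leqslant X}\Big(1+\frac{g_b(p)}p\Big)\ll\prod_{p\leqslant X^{1/20}}\Big(1+\frac{g_b(p)}p\Big)\ll\sum_{f\leqslant\sqrt X}\frac{g_b(f)}f.$$
The last step holds because, in the expansion of the middle product, the mean of $\log f$ is at most $\frac15\log X+O(1)$.

If $g_b(f)\neq0$, then $b$ lies in one of $\varphi(f)2^{-\omega(f)}$ reduced classes modulo $f$. By Shiu's theorem \cite{Shi}, the sum of $2^{\omega(b)}/b$ over one class in our range is $\ll\varphi(f)^{-1}(\log X)^{-1/2}$. Also $\sum_{f\leqslant X}2^{\omega(f)}/f\ll(\log X)^{1/2}$. The range thus contributes $\ll(\log y/\log X)^{1/2}$. Summing over powers of two gives the lemma.
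\end{proof}

Fix integers $r_\nu\geqslant0$. Call a datum \emph{adapted} if the sum of the spaces $K_\nu$ is direct and, for each $\nu$, the map
$$K_\nu\longrightarrow\BF_2^{S_\nu},\qquad b\longmapsto([b,q])_{q\in S_\nu}$$
is surjective, with kernel $U_\nu$ of dimension $r_\nu$.

\begin{proposition}\label{prop:adapted}
For large $y$, the adapted data with $m\leqslant y$ have total weight $\gg\log y$.
\end{proposition}
\begin{proof}
We use a standard consequence of the theorems of Landau--Page and Gallagher \cite[\S2]{FMT}. There is an absolute $G\geqslant1$ with the following property. For each large $Q$ there is a number $p_Q$, equal to $1$ or to a prime $\gg\log\log Q$, such that
\begin{equation}\label{eq:gall}
\sum_{\substack{Q^G<p\leqslant Q^{2G}\\ p\equiv a\bmod f}}\frac1p\gg\frac1{\varphi(f)}\qquad\text{whenever }f\leqslant Q,\ \gcd(ap_Q,f)=1.
\end{equation}

By Lemma \ref{le:moment}, there is a constant $r_0$ such that, for all large $y_0$, the data with $m\leqslant y_0$ and $\sum_\nu\dim K_\nu\leqslant r_0$ have weight $\gg\log y_0$. We shall make each of them adapted by adjoining at most
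$$s_0=r_0+2\sum_\nu(r_\nu+\#S_\nu)$$
primes. Put $Q_1=q_0y_0$ and $Q_{s+1}=Q_s^{2G+1}$. Take $y_0$ to be a fixed small power of $y$, so that $Q_{s_0+1}\leqslant y$. Discard the data involving a prime $p_{Q_s}$, which have weight $o(\log y_0)$.

The $s$-th new prime is chosen in $(Q_s^G,Q_s^{2G}]$, avoiding the primes $p_{Q_1},\dots,p_{Q_{s_0}}$. At each stage, the permitted classes modulo $q_0m$, for the current $m$, will form a proportion $\gg1$ of all reduced classes. By \eqref{eq:gall}, each stage then loses only a constant factor in weight. The initial datum and the choices can be read off from the final datum, so there is no overcounting. It remains to describe the permitted classes.

\emph{First we make every $M_\nu$ invertible.} Suppose that $K_{\nu_0}\neq0$. A new prime $p$, with $\varepsilon_p=0$, borders $M_\nu$ by the vector $\mathbf w=([p,p'])_{p'\mid m}$ and the diagonal entry $[d_\nu,p]$. If $\mathbf w\notin K_\nu^\perp$, the corank falls by one. Otherwise $\mathbf w=M_\nu\mathbf x$ for some $\mathbf x$, and the corank is unchanged provided that $[d_\nu,p]\neq\mathbf x^{t}M_\nu\mathbf x$. At least half of the classes modulo $m$ have $\mathbf w\notin K_{\nu_0}^\perp$. For each of them, some class modulo $q_0$ that is $1$ modulo $8$ gives the required diagonal entries. After at most $r_0$ steps, all the matrices are invertible. Denote the resulting integer by $m_1$ and the matrices by $P_\nu$.

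\emph{Then we adjoin blocks.} For a prime $p\nmid m_1$ put $\mathbf w_p=([p,p'])_{p'\mid m_1}$. Require of each further prime $p$ that
$$\mathbf w_p^{t}P_\nu^{-1}\mathbf w_q=0\quad\text{for all }\nu,$$
whenever $q\in S$, or $q=p$, or $q$ was adjoined earlier in this second phase. These are boundedly many linear conditions on $\mathbf w_p$. The one with $q=p$ is linear because $P_\nu^{-1}$ is symmetric and the field is $\BF_2$.

The final matrices have the form
$$M_\nu=\begin{pmatrix}P_\nu&Y\\ Y^{t}&M'_\nu\end{pmatrix},\qquad Y^{t}P_\nu^{-1}Y=0.$$
Hence $\mathbf x\mapsto(P_\nu^{-1}Y\mathbf x,\mathbf x)$ is an isomorphism $\ker M'_\nu\to K_\nu$. It preserves the symbols at all $q\in S$.

Arrange the new primes in blocks, with vanishing symbols between different blocks. For each $\nu$, use Lemma \ref{le:block} to take $\#S_\nu+r_\nu$ blocks active only for $\nu$. The vectors of the first $\#S_\nu$ are the unit vectors indexed by $S_\nu$, and the rest have vector zero. This prescribes a class modulo $q_0$ and boundedly many further Legendre symbols at each stage. The resulting datum is adapted.
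\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}
Let $Z$ be a large absolute constant, and put $k=2^{JZ+1}$. Among $k$ distinct square-free positive integers there are $JZ$ whose odd parts are independent. Index these by pairs $\nu=(r,l)$ with $0\leqslant r<J$ and $1\leqslant l\leqslant Z$, and put $r_\nu=r$.

Take an adapted datum with $m\leqslant z^{1/5}$. Say that $a\in(\BZ/m)^*$ \emph{kills} $U_\nu$ if $[a,b]=0$ for all $b\in U_\nu$. Let $\CB$ consist of those $a$ which, for some $1\leqslant r<J$, kill at least $Z/(2^r-1)$ of the spaces $U_{(r,l)}$. The sum of the $U_\nu$ is direct. So, for uniformly random $a$, these spaces are killed independently, each with probability $2^{-r}$. By Chebyshev's inequality, $\CB$ has density $O_J(1/Z)$. Choose $Z$ so that this is at most $\delta_0$.

Apply Proposition \ref{prop:sieve} to a class belonging to the datum, and take one of the resulting pairs. By \eqref{eq:rec}, $[b,R]=0$ for $b\in U_\nu$, while $[b,R]=1$ for some $b\in K_\nu$. Remark \ref{rmk:sqfree} applies. Thus $R$ is a product of $r+1$ distinct primes with $0\leqslant r<J$, and no divisor $1<e<R$ lies in $\CB$. Let $\CQ_R$ be the set of these primes.

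There are $2^r-1$ unordered factorizations $R=ee'$ with $e,e'>1$, and $e$ and $e'$ kill the same spaces. Hence some $U_{(r,l)}$ is killed by no divisor $1<e<R$. This says that the map
$$U_{(r,l)}\longrightarrow H(\CQ_R),\qquad b\longmapsto([b,q])_{q\mid R}$$
is surjective. Both sides have dimension $r$, so it is bijective. For $d=d_{(r,l)}$, it follows that $\lambda:K\to H(\CQ)$ is bijective. By Lemma \ref{le:selmer}, the Selmer group of $E^{dn}$ has dimension $s_d+2$. So $u/v\in\mathcal T_d$, where we use Theorem \ref{thm:conv} if $s_d=1$.

We now count the pairs. For $p\mid m$ we have $1-g(p)=(p-1)(p-3)/p^2$. Summing $\CX$ over the classes belonging to one datum gives
$$\gg\frac{B^2}{\log B}\prod_{p\mid m}\frac{2(p-1)}{p(p-3)}\geqslant\frac{B^2}{\log B}\cdot\frac{2^{\omega(m)}}m.$$
Different data give different pairs, since $m$ is the part of $n$ composed of primes $\leqslant z$. By Proposition \ref{prop:adapted}, we obtain $\gg B^2$ coprime pairs in $(B,2B]^2$ for every large $B$. \qed

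\section{The Hilbert property}\label{se:HP}
Fibres of positive rank are not enough for (HP), since their points might all lift to finitely many covers given by $2$-isogenies. In \S\ref{se:criterion} we show that this is the only obstacle. We then remove it with a second descent. The Cassels--Tate pairing was used on Kummer surfaces by Harpaz \cite{Har}, for the Hasse principle.

\subsection{A consequence of thinness}\label{se:criterion}
\begin{lemma}\label{le:thin}
Let $d>2$ be square-free, and suppose that $\fS^d(\BQ)$ is thin. Then there is a finite set $\Sigma$ of primes with the following property. For all but $O(B^{3/2}\log B)$ coprime pairs $(u,v)\in(B,2B]^2$, and for every point $P\in E^{dn}(\BQ)$ of infinite order, some coordinate of $\partial P$ lies in $\langle-1,\Sigma,n\rangle$.
\end{lemma}
\begin{proof}
A thin subset of $\BZ^2$ has $O(B^{3/2}\log B)$ points in the box \cite[\S3.4]{Ser}. So we may discard thin sets of pairs.

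Let $\mathcal E/\BQ(t)$ be the generic fibre. Consider the generic fibres of the finitely many covers that witness thinness. Those that are not geometrically integral contribute only over a thin set of $t$. Those of genus at least two contribute finitely many points to almost every fibre, by Faltings' theorem. So does a proper closed subset.

Each remaining cover is \'etale over $\mathcal E$, so it is a twist of an isogeny onto $\mathcal E$. We may replace it by an intermediate cover whose kernel $V$ is a simple Galois module. Let $\ell$ be the exponent of $V$, and let $\xi\in H^1(\BQ(t),V)$ be the class of the twist. A point of a fibre lifts to this cover exactly when its Kummer class for the isogeny is $\xi(t)$.

We recall some facts about $E^1[\ell]$ for odd $\ell$. Over $\BQ(\sqrt{-1})$, after extending scalars, it is a sum of two characters $\psi,\psi'$ that are exchanged by conjugation. On inertia at $\ell$, the character $\psi/\psi'$ has order $\ell-1$ if $\ell\equiv1\bmod4$, and order $\ell+1$ otherwise. This order is at least four. Hence $E^1[\ell]$ is irreducible, and it is not isomorphic to $E^{2d}[\ell]$. In particular, either $V=\BZ/2$, or $V=\mathcal E[\ell]$ with $\ell$ odd.

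Suppose that $\xi$ is ramified at a closed point other than $1+t^4=0$. Let $f(u,v)$ be the irreducible form defining that point. Outside a fixed finite set of primes, if $p\mid f(u,v)$ then the fibre has good reduction at $p$, so its Kummer classes are unramified at $p$. On the other hand, by Abhyankar's lemma, $\xi(u/v)$ is ramified at $p$ unless $\ell\mid v_p(f(u,v))$. So a point can lift only if $f(u,v)$ lies in one of finitely many classes modulo $\ell$-th powers. Such pairs form a thin set.

Now let $\xi$ be unramified away from $1+t^4=0$. If $V=\BZ/2$, then $\xi$ is a constant, or a constant times $1+t^4$. For a suitable $\Sigma$, any point that lifts has a coordinate of $\partial P$ in $\langle-1,\Sigma,n\rangle$.

If $\ell$ is odd, restrict $\xi$ to the curve $\mathcal C:s^2=d(1+t^4)$, whose Jacobian is $E^{2d}$. We get a class in $H^1(\BQ(\mathcal C),E^1[\ell])$ that is anti-invariant under $s\mapsto-s$. Its residues at the fixed points of this involution vanish, so it is unramified everywhere. Constant classes are invariant. Therefore the anti-invariant part of $H^1(\mathcal C,E^1[\ell])$ embeds in $\operatorname{Hom}_{\operatorname{Gal}}(E^{2d}[\ell],E^1[\ell])=0$. So $\xi=0$, and the cover is multiplication by $\ell$.

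Finally, suppose that a fibre we have kept contains a point $P$ of infinite order with no coordinate of $\partial P$ in $\langle-1,\Sigma,n\rangle$. Infinitely many points of $P+2E^{dn}(\BQ)$ are divisible by none of the finitely many odd primes $\ell$ that occur. They lift to none of the \'etale covers, which is a contradiction.
\end{proof}

\subsection{Choice of the auxiliary primes}\label{se:aux}
Fix $Z$ with $2^{-Z}\leqslant\delta_0$. Take integers $d_I$, indexed by the subsets $I\subset\{1,\dots,Z\}$, with independent odd parts and with the same $d_0\in\{5,6,7,14\}$. We use the notation of \S\ref{se:pairing} and \S\ref{se:blocks}, and write $\theta_I,\Theta_I$ when $d_I$ is special. Let $\Sigma\ni2$ be a finite set of primes.

We build $m$ as a product of blocks, with vanishing symbols between different blocks. We choose the ideals $\fp$ one at a time, above distinct primes $p\notin\Sigma$. The tool is the following consequence of Kummer theory and Chebotarev's theorem. Take finitely many non-associate prime elements $\varpi\in\CO$ of odd norm, and a finite Galois extension of $F$ unramified at all of them. Then infinitely many primes $\fp$ of degree one split completely in that extension, make every $2$-unit a fourth power, and give the symbols $\leg\varpi\fp_4$ any prescribed values. We always choose such primes, so \eqref{eq:units} holds.

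\emph{Private blocks.} For each $I$, choose the following blocks, in this order. Each is active only for $I$.
\begin{enumerate}
\item For each $q\in S_I$, take a block whose vector is the unit vector at $q$. If $d_I$ is not special, let $y_I$ be the product of those with $[c,q]=1$.
\item If $d_I$ is special, take a block $y_I$ with vector zero and $\Theta_I(y_I)=-1$.
\item Take a block $x_I$ with vector zero and $T(y_I,x_I)=-1$. If $d_I$ is special, require also that $\Theta_I(x_I)=1$.
\end{enumerate}
Lemma \ref{le:block} supplies the Legendre symbols. The conditions on $\Theta_I$ and $T$ can be met when the second prime $\fp$ of the block is chosen. To change $\Theta_I$, take two prime elements above one prime of $S_I$, exactly one of which divides $\theta_I$, and reverse both their quadratic symbols modulo $\fp$. To change $T$, do the same above one prime $p'\mid y_I$, with $\pi_{p'}$ in place of $\theta_I$. These changes are independent, and they affect no rational Legendre symbol.

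\emph{Common blocks.} After all the private blocks, choose blocks $w_1,\dots,w_Z$ with vector zero, where $w_l$ is active exactly for the sets $I\ni l$. Let $m'$ be the product of the blocks chosen before $w_l$. We impose the following on the two prime ideals of $w_l$:
\begin{itemize}
\item each has a generator congruent to $1$ modulo $m'$;
\item every prime element dividing $m'$ is a fourth power modulo each of them;
\item every prime element above $S$ has mutually inverse quartic symbols at the two ideals.
\end{itemize}
The first two conditions ask for complete splitting in an extension unramified outside $2m'$. So they are compatible with the remaining requirements. Together with \eqref{eq:Txx}, they give
\begin{equation}\label{eq:neutral}
T(w_l,x)=T(x,w_l)=1\quad\text{for every block }x.
\end{equation}
They also make the primes of $w_l$ and those of any other block fourth powers modulo one another. The third condition gives
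\begin{equation}\label{eq:neutral2}
\prod_{p\mid w_l}\leg{d_I}{\fp}_4=1,\qquad \Theta_I(w_l)=1\ \text{ if $d_I$ is special.}
\end{equation}

\emph{The residue class.} Choose a class $(u,v)$ belonging to this datum, with $\fp\mid u+v\zeta$ for each chosen ideal. If a block $x$ is active for $I$, then $x\in K_I$, and hence
$$\Gamma_I(x)=\prod_{p\mid x}\leg{d_In/x}{\fp}_4\in\{\pm1\}.$$
By \eqref{eq:neutral2}, $\Gamma_I(w_l)$ does not depend on $I$. We can reverse $\Gamma_I(x)$ by multiplying the residue of $n/p$, for one $p\mid x$, by a square that is not a fourth power. So we may arrange that
\begin{equation}\label{eq:Gamma}
\Gamma_I(x_I)=-1,\qquad\Gamma_I(w_l)=1\quad(l\in I).
\end{equation}

\subsection{Proof of Theorem \ref{thm:HP}}
Suppose that (HP) fails for infinitely many $d\equiv5,6,7\bmod8$. Choose the integers $d_I$ of \S\ref{se:aux} among them. Let $\Sigma$ contain $2$ and the sets that Lemma \ref{le:thin} gives for these integers. Carry out the construction of \S\ref{se:aux}.

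Let $\CB=\{a:[a,w_l]=0\text{ for all }l\}$, a set of density $2^{-Z}$. Proposition \ref{prop:sieve} gives $\gg B^2/\log B$ pairs in our class. Fix one of them. By \eqref{eq:rec}, $[w_l,R]=0$ for all $l$, and a private block with a unit vector shows that $R$ is not a square. By Remark \ref{rmk:sqfree}, $R$ is square-free and no divisor $1<e<R$ lies in $\CB$.

The vectors $([w_l,q])_{q\mid R}$ therefore span $H(\CQ_R)$. Choose $I$ so that those with $l\in I$ form a basis, and put $d=d_I$.

The blocks $w_l$ with $l\in I$, and the private blocks for $I$ with unit vectors, map under $\lambda$ to a basis of $H(\CQ)$. Hence Lemma \ref{le:selmer} applies. There are products $w,w'$ of blocks $w_l$, $l\in I$, such that $\beta=x_Iw$ and $y=y_Iw'$ satisfy
$$\lambda(\beta)=0,\qquad\lambda(y)=([c,q])_{q\in\CQ}.$$
If $d$ is special, then $\ker\lambda=\langle\beta,y\rangle$, and we put $b=y$. Otherwise $\ker\lambda=\langle\beta\rangle$, and we put $b=cy$. Set
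$$A_1=\Lambda_h(b),\qquad A_2=\Lambda_i(\beta),\qquad A_3=\Lambda_h(\beta).$$
By Lemma \ref{le:CT}(i) and \eqref{eq:neutral},
$$\langle A_1,A_3\rangle=T(y_I,x_I)=-1.$$
The primes of distinct blocks of $\beta$ are fourth powers modulo one another. So Lemma \ref{le:CT}(ii) and \eqref{eq:Gamma} give
$$\langle A_2,A_3\rangle=\Gamma_I(x_I)\prod_{w_l\mid w}\Gamma_I(w_l)=-1.$$
The pairing is alternating. Its restriction to $\langle A_1,A_2,A_3\rangle$ therefore has a radical of order two, generated by $A_1A_2A_3^a$ for some $a\in\{0,1\}$.

If $d$ is not special, these three classes form a basis of $\Sel'$. If $d$ is special, a basis is obtained by adding $A_0=\Lambda_h(c)$ and $A_4=\Lambda_i(y)$. By Lemma \ref{le:CT}(i), (iii) and \eqref{eq:neutral2}, the class $A_0$ is orthogonal to $A_1,A_2,A_3$, while $\langle A_0,A_4\rangle=-1$. The radical on $\Sel'$ then again has order two, and is generated by $A_0^{a'}A_1A_2A_3^a$ for some $a'$.

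In both cases, Theorem \ref{thm:conv} shows that this generator is $\partial P$ for a point $P\in E^{dn}(\BQ)$ of infinite order. Up to order and factors $c$, its coordinates are
$$\beta,\qquad y,\qquad\beta y.$$
These are non-trivial classes of divisors of $m$. The integer $m$ is prime to $\Sigma$, and for large $B$ the integer $n$ has a prime factor outside $\Sigma$ that does not divide $m$. Thus no coordinate lies in $\langle-1,\Sigma,n\rangle$.

So each of our $\gg B^2/\log B$ pairs is exceptional in Lemma \ref{le:thin} for one of the $2^Z$ integers $d_I$. This is impossible for large $B$. \qed

\section{Remarks and questions}
We expect no exceptional $d$ in either theorem. The exceptions enter because the twist is chosen after the factorization of $R$ is known. For a single $d$, our method would need to prescribe the number of large prime factors of $u^4+v^4$, which the sieve does not do. Can the Legendre symbols between these factors be controlled instead?

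Theorem \ref{thm:HP} says nothing about the surfaces with constant root number $+1$, such as $\fS^1$. Their fibres of positive rank should have rank at least two, where Theorem \ref{thm:conv} gives no points. We also do not obtain density one in Theorem \ref{thm:rank}. The method of Smith \cite{Smi} varies the prime factors of a twist independently of one another, and we do not know how to do this within the values of a quartic form.

\end{document}
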